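\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf OPTIMAL SPEED AND EFFICIENCY OF NON PARAMETRIC ESTIMATION\\
FOR CONVEX MODELS WITH STOCHASTIC VOLATILITY AND JUMPS}

\bigskip
{\bf Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent An It\^o semimartingale is observed at $n$ equally spaced times. Its drift, diffusion coefficient and L\'evy measure move randomly, with mild regularity in time, inside a known convex set which is dominated by one of its members. For every such set with jump activity index below 2, and every integrated affine functional of the characteristics, we determine the minimax risk up to constant factors in the risk and in the sample size. It is a modulus of continuity built on the Fisher information of a single L\'evy process. Stochastic volatility, leverage and random jump intensities therefore cost only constants. For the integrated volatility we obtain a necessary and sufficient condition, on what is known about the jumps, for estimation to be asymptotically as precise as in the absence of jumps. We work out two nonparametric models.

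\medskip
\noindent{\it Key words}: discrete observations, integrated volatility, infinite variation jumps, minimax risk, efficiency, Fisher information, threshold.

\section{Introduction}

Let $X$ be a real process with dynamics
\begin{equation}\label{eq:X}
dX_t=a_t\,dt+\sigma_t\,dW_t+dJ_t,\qquad t\in[0,1],
\end{equation}
where $W$ is a Brownian motion and $J$ collects the jumps. We observe $X$ at the times $t_i=ih$, $h=1/n$. Mancini (2009) estimates $IV=\int_0^1\sigma_t^2dt$ by summing the squared increments that stay below a threshold. With finite activity jumps her estimator is {\it efficient}: its error, divided by $\sqrt h$, is asymptotically mixed normal with variance $2\int_0^1\sigma_t^4dt$, as if there were no jumps. She points out that this fails for very active jumps. Some knowledge of the small jumps is then needed, and two questions arise. Given what is known, how well can diffusion and jumps be separated? What must be known to recover efficiency?

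These questions have been studied one model at a time. Threshold estimators remain efficient when the activity index is below 1 (Jacod, 2008; Cont and Mancini, 2011). If one only has a bound on the $r$-th moment of the small jumps, $r>1$, no estimator beats the order $(n\log n)^{-(2-r)/2}$, which is attained for L\'evy processes (Jacod and Reiss, 2014). Liu (2026) shows that for semimartingales it is attained under some regularity in time, and not without it. For locally stable jumps, efficient estimators were found by Jacod and Todorov (2014) when the small jumps are symmetric or the index is below $3/2$, by Boniece et al.\ (2024) for indices below $8/5$, and by Mies (2020) for L\'evy processes of any index. Boniece et al.\ (2024, section 2) ask for the broadest assumptions under which efficiency is possible. The usual benchmark in this literature is the Fisher information of a L\'evy process (A\"it-Sahalia and Jacod, 2008), and its attainability for semimartingales has had to be examined anew in each problem.

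We answer both questions for all convex dominated models, in the sense of section 2. No stability, scaling, symmetry or smoothness of the L\'evy measures is required. First, we prove that the L\'evy benchmark is always attainable, up to constants, for $IV$ and for every other integrated affine functional of the characteristics (theorem \ref{th:rate}). Second, we give a necessary and sufficient condition for the efficient estimation of $IV$ (theorem \ref{th:eff}). When it holds, one estimator reproduces the realized variance of the unobserved continuous martingale part up to $o(\sqrt h)$, uniformly over the model and under leverage.

That a modulus of continuity governs the estimation of affine functionals over convex sets is a classical principle (Donoho and Liu, 1991; Donoho, 1994), and our lemma \ref{le:dual} is the duality argument of that theory. The classical results do not apply here: the law of an increment is not affine in the characteristics, the increments are dependent, and the target is random. We overcome this by estimating the integrated generator at an {\it arbitrary} test function, with an error controlled by the variance that the problem would have for a L\'evy process. The idea of combining several sampling steps to approximate a generator appears in Stanton (1997) and Bull (2016). Our norms come from the variance expansion on Wiener and Poisson spaces (Houdr\'e and P\'erez-Abreu, 1995), and we let their parameter decrease with time, as in abstract Cauchy--Kovalevskaya theorems. The main new tool is an inequality which propagates these norms along any semimartingale of the model.

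Section 2 sets out the framework. Section 3 proves the two general theorems. Section 4 applies them to two models with infinite activity jumps, and section 5 concludes.

\section{The framework}

Fix $A\ge1$, $r\in[1,2[$ and a L\'evy measure $\nu$ with $\int(|x|^r\wedge1)\nu(dx)\le A$. A {\it triplet} $p=(a,v,g)$ consists of two real numbers and a bounded Borel function. We associate with it the operator
$$L_pf(y)=af'(y)+\frac v2f''(y)+\int\big[f(y+x)-f(y)-xf'(y)I_{\{|x|\le1\}}\big]g(x)\nu(dx),$$
which is linear in $p$. We measure its drift and jump parts by
$$|p|_\ep^2=a^2+\int g(x)^2\Big(\frac{x^2}{\ep}\wedge1\Big)\nu(dx).$$

A {\it model} is any convex set $\cM$ of triplets which contains $\bar p=(0,1,1)$ and whose members satisfy
$$|a|\le A,\qquad 0\le v\le A,\qquad 0\le g\le A.$$
So one member has a Brownian part and dominates the others up to the factor $A$.

Fix a nondecreasing function $\phi$ with $0\le\phi\le A$ and $\phi(0+)=0$. Let $\cS$ be the class of semimartingales (\ref{eq:X}), each on its own filtered space, with the following properties.

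\smallskip
1) The characteristics of $X$, for the truncation $xI_{\{|x|\le1\}}$, are $a_tdt$, $\sigma_t^2dt$ and $g_t(x)\nu(dx)dt$, where $p_t=(a_t,\sigma_t^2,g_t)$ is predictable and takes its values in $\cM$.

2) Whenever $|t-s|\le\ep\le1$,
$$E(\sigma_t^2-\sigma_s^2)^2\le A\ep,\qquad E|p_t-p_s|_\ep^2\le\phi(\ep).$$

Condition 2) holds, for suitable $A$ and $\phi$, if $\sigma^2$ is an It\^o semimartingale with bounded characteristics, $a$ is continuous in mean square, and $g_t(x)$ is H\"older in mean square, uniformly in $x$, with exponent larger than $r/4$. Any dependence between $p_t$, $W$ and $J$ is allowed, including common jumps of $X$ and $\sigma$.

Let $\theta$ be a bounded affine function on $\cM$, with $\theta(p_t)$ a measurable process. We estimate
$$\Theta=\int_0^1\theta(p_t)\,dt.$$
For $\theta(p)=v$ this is $IV$. Other examples are the intensity of jumps in a given set, the L\'evy density at a point, and the scale $g(0+)$ of the small jumps. The minimax risk is
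$$R_n=\inf_{\hat\Theta}\ \sup_{X\in\cS}E|\hat\Theta-\Theta|,$$
where $\hat\Theta$ ranges over the measurable functions of the $n$ increments. We write $R_n^L$ for the same quantity when $X$ ranges only over the L\'evy processes with triplet in $\cM$.

Let $\bar X$ be the L\'evy process with triplet $\bar p$, let $Q_\tau$ be its semigroup, and let $q_\tau$ be the density of $\bar X_\tau$, which is smooth and positive. For $0<\tau\le1$ set
\begin{equation}\label{eq:mod}
\cI_\tau(p)=\tau\int\frac{(L_p^*q_\tau)^2}{q_\tau}\,dy,\qquad
\omega(\tau)=\sup\big\{\theta(p)-\theta(p'):\ p,p'\in\cM,\ \cI_\tau(p-p')\le1\big\},
\end{equation}
where $L_p^*$ is the adjoint of $L_p$. The number $\cI_\tau(p)$ is the Fisher information per unit of time, in the direction $p$, when $\bar X$ is observed with step $\tau$.

\medskip
\noindent{\bf Further notations.} We write $\Delta_iZ=Z_{t_i}-Z_{t_{i-1}}$, $X^c=\int_0^\cdot\sigma_tdW_t$, and $H(P,P')=\|\sqrt{dP}-\sqrt{dP'}\|_2$ for the Hellinger distance. In section 3, $c$ is a constant which may change from line to line and depends only on $A$ and $r$. With $\delta=(2-r)/4\in\,]0,1/4]$ we have
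\begin{equation}\label{eq:delta}
\int(x^2\wedge h)\nu(dx)\le Ah^{2\delta},\qquad \sqrt h\,|p|_h\le ch^\delta\quad(p\in\cM).
\end{equation}

\section{General convex models}

\subsection{Speed of convergence}

\begin{Theorem}\label{th:rate}
There are constants $C$, $M$ and $n_0$, depending only on $A$ and $r$, such that for every $\nu$, $\cM$ and $\theta$ as above and all $n\ge n_0$
$$\tfrac18\,\omega(h/2)\le R_n^L\le R_n\le C\,\omega(Mh).$$
Moreover $R_n\le8C\,R^L_{\lfloor n/(2M)\rfloor}$.
\end{Theorem}

The idea is to replace the truncated square in the threshold estimator by a test function $f$. The sum $\sum_if(\Delta_iX)$ roughly estimates $\int_0^1L_{p_t}f(0)dt$. We choose $f$ so that $L_pf(0)$ imitates $\theta(p)$ on $\cM$, and then we correct the discretization error. We have no explicit form for $f$, so all the bounds must be expressed through one family of norms, which we introduce first.

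\medskip
$\bullet$ Let $\cT$ be the space of real valued finite linear combinations of the functions $e^{iuy}$, $u\in\R$, and let $\cT_0=\{f\in\cT:f(0)=0\}$. Put $D_xf=f(\cdot+x)-f$ for $x\ne0$, $D_0f=f'$, and let $\nu_0$ be $\nu$ plus a unit mass at $0$. For $\tau\ge0$ define
\begin{equation}\label{eq:norm}
\|f\|_\tau^2=\sum_{m\ge0}\frac{\tau^m}{m!}\int\big(D_{x_1}\cdots D_{x_m}f(0)\big)^2\,\nu_0(dx_1)\cdots\nu_0(dx_m),
\end{equation}
with bilinear form $\langle\cdot,\cdot\rangle_\tau$. This quantity increases with $\tau$, and $\|f\|_0=|f(0)|$.

$\bullet$ If $\psi$ is the characteristic exponent of $\bar X$, the bilinear form at the pair $e^{iuy}$, $e^{iwy}$ equals
$$\exp\Big(\tau\Big[-uw+\int(e^{iux}-1)(e^{iwx}-1)\nu(dx)\Big]\Big)=e^{\tau[\psi(u+w)-\psi(u)-\psi(w)]}.$$
Thus (\ref{eq:norm}) is finite. Since $Q_\tau e^{iu\cdot}=e^{\tau\psi(u)}e^{iu\cdot}$, the map $Q_\tau$ is a bijection of $\cT$ and
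\begin{equation}\label{eq:iso}
\|Q_\tau\varphi\|_\tau^2=E\varphi(\bar X_\tau)^2,\qquad\varphi\in\cT.
\end{equation}

$\bullet$ The binomial formula gives
\begin{equation}\label{eq:binom}
\|f\|_{\tau+h}^2=\sum_{m\ge0}\frac{h^m}{m!}\int\|D_{x_1}\cdots D_{x_m}f\|_\tau^2\,\nu_0(dx_1)\cdots\nu_0(dx_m).
\end{equation}
In particular
\begin{equation}\label{eq:cauchy}
\sum_{m\ge0}\frac{h^m}{m!}\|f^{(m)}\|_\tau^2\le\|f\|^2_{\tau+h},\qquad
\partial_\tau\|f\|_\tau^2=\int\|D_xf\|_\tau^2\,\nu_0(dx)\le\frac{\|f\|^2_{\tau+h}}h.
\end{equation}

\begin{Lemma}\label{le:op}
Let $f\in\cT$ and let $p=(a,v,g)$ be a triplet, with no sign restrictions.

i) For all $\tau\ge0$ and $0<h\le1$,
$$\|L_pf\|_\tau\le c\Big(\frac{|v|}h+\frac{|p|_h}{\sqrt h}\Big)\|f\|_{\tau+h}.$$

ii) If $|a|,|v|,|g|\le A$ and $0<\tau\le1$, then
$$|\langle f,L_pf\rangle_\tau|\le c\Big(\partial_\tau\|f\|_\tau^2+\frac{\|f\|_\tau^2}\tau\Big).$$
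\end{Lemma}

\begin{proof}
i) The terms in $a$ and $v$ are bounded by (\ref{eq:cauchy}). For $x^2\le h$, Taylor's series, the Cauchy--Schwarz inequality and (\ref{eq:cauchy}) give $\|D_xf-xf'\|_\tau\le(x^2/h)\|f\|_{\tau+h}$. The claim follows from three further applications of Cauchy--Schwarz:
$$\int_{x^2\le h}x^2|g|\,d\nu\le c\sqrt h\,|p|_h,\qquad\int_{h<x^2\le1}|xg|\,d\nu\le c|p|_h,$$
$$\int_{x^2>h}\|D_xf\|_\tau|g|\,d\nu\le\frac{|p|_h}{\sqrt h}\|f\|_{\tau+h}.$$

ii) We drop the subscript $\tau$ and show that, for $x\ne0$,
\begin{equation}\label{eq:energy}
\big|\langle f,D_xf-xf'I_{\{|x|\le1\}}\rangle\big|\le c\Big[\|D_xf\|^2+(x^2\wedge1)\Big(\|f'\|^2+\frac{\|f\|^2}\tau\Big)\Big].
\end{equation}
For $x^2>\tau$ this follows from Cauchy--Schwarz, because $(x^2\wedge1)/\tau\ge1$.

Suppose that $z=x/\sqrt\tau$ satisfies $|z|\le1$. Let $b_k$ be the vector
$$b_k=\sqrt{\tau^k/k!}\ \big(D_{x_1}\cdots D_{x_m}f^{(k)}(0)\big)_{m\ge0}\ \in\ \bigoplus_{m\ge0}L^2\big((\tau\nu)^{\otimes m}/m!\big).$$
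Separating the zero arguments in (\ref{eq:norm}) gives $\|f\|^2=\sum_k|b_k|^2$ and $\tau\|f'\|^2=\sum_kk|b_k|^2$. By Taylor's series, the vectors associated in the same way with $D_xf-xf'$ are
$$\tilde b_k=\sum_{m\ge2}\frac{z^m}{m!}\sqrt{(k+1)\cdots(k+m)}\ b_{k+m}.$$
We have to bound $\sum_k|b_k||\tilde b_k|$. Since $\sum_{k>z^{-2}}|b_k|^2\le x^2\|f'\|^2$, the terms with $k>z^{-2}$ contribute at most $|x|\|f'\|\,(\|D_xf\|+|x|\|f'\|)$.

For $k\le z^{-2}$ we have $z^2(k+j)\le1+j$. Using this for $j=2,\dots,m-1$, the coefficient of $b_{k+m}$ is at most $z^2\sqrt{(k+1)(k+m)/m!}$ in absolute value. By Cauchy--Schwarz in $k$, these terms contribute at most
$$z^2\sum_{m\ge2}\frac1{\sqrt{m!}}\sum_k(k+1)|b_k|^2\le cx^2\Big(\|f'\|^2+\frac{\|f\|^2}\tau\Big).$$
This proves (\ref{eq:energy}).

Dividing (\ref{eq:energy}) by $x^2$ and letting $x\to0$ gives $|\langle f,f''\rangle|\le c(\|f'\|^2+\|f\|^2/\tau)$. The same bound clearly holds for $|\langle f,f'\rangle|$. Now integrate (\ref{eq:energy}) against $|g|\nu$ and use the formula for $\partial_\tau\|f\|^2$ in (\ref{eq:cauchy}).
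\end{proof}

The next lemma expresses $\omega$ as the best balance between bias and standard deviation. Put
$$\osc(f)=\sup_{p,p'\in\cM}\big[\theta(p)-\theta(p')-L_{p-p'}f(0)\big].$$

\begin{Lemma}\label{le:dual}
For $0<\tau\le1$,
\begin{equation}\label{eq:dual}
\cI_\tau(p)^{1/2}=\sup_{f\in\cT_0\setminus\{0\}}\frac{\sqrt\tau\,|L_pf(0)|}{\|f\|_\tau},\qquad
\omega(\tau)=\inf_{f\in\cT_0}\Big\{\osc(f)+\frac{\|f\|_\tau}{\sqrt\tau}\Big\}.
\end{equation}
Moreover $\cI_\tau(p)$ is nonincreasing and $\omega(\tau)$ is nondecreasing in $\tau$.
\end{Lemma}

\begin{proof}
By uniqueness of Fourier transforms, $\cT$ is dense in $L^2(q_\tau)$. For $f=Q_\tau\varphi$ we have $L_pf(0)=\int\varphi\,L_p^*q_\tau\,dy$, where $L_p^*q_\tau$ is integrable. By lemma \ref{le:op} i) and (\ref{eq:iso}), this functional of $\varphi$ is bounded in $L^2(q_\tau)$, uniformly for $p\in\cM-\cM$. Again by uniqueness of Fourier transforms, it is represented by $s_p=L_p^*q_\tau/q_\tau$. Subtracting $f(0)$ from $f$ leaves $L_pf$ unchanged and does not increase the norm, so the first formula follows. It implies the inequality $\le$ in the second formula. It also implies the monotonicity, since $\|f\|_\tau^2/\tau$ is nondecreasing for $f\in\cT_0$.

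For the converse inequality consider, in $L^2(q_\tau)\times\R$, the disjoint convex sets
$$\mathcal C=\big\{(s_{p-p'},\theta(p)-\theta(p')):p,p'\in\cM\big\},\qquad
\mathcal O=\big\{(s,y):\tau\|s\|^2_{L^2(q_\tau)}<1,\ y>\omega(\tau)\big\}.$$
Since $\mathcal O$ is open, some nonzero functional $(s,y)\mapsto\lambda y-\int\varphi sq_\tau$ has its supremum on $\mathcal C$ at most equal to its infimum on $\mathcal O$. Then $\lambda\ge0$, and the infimum is $\lambda\omega(\tau)-\|\varphi\|_{L^2(q_\tau)}/\sqrt\tau$. As $0\in\mathcal C$, we have $\lambda\ne0$ and may take $\lambda=1$. It remains to approximate $\varphi$ by elements of $\cT$ and to set $f=Q_\tau\varphi-Q_\tau\varphi(0)$.
\end{proof}

\begin{Lemma}\label{le:two}
Let $p,p'\in\cM$ satisfy $\cI_{h/2}(p-p')\le1$. For $\lambda\in[0,1]$ let $P_\lambda$ be the law of the $n$ increments of the L\'evy process with triplet
$$\tfrac12\big(\bar p+p'+\lambda(p-p')\big)\in\cM.$$
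Then $H(P_\lambda,P_0)\le\lambda/\sqrt8$.
\end{Lemma}

\begin{proof}
Write $q=q_{h/2}$ and $L^*=L^*_{p-p'}$. One increment has density $k_\lambda=q*\mu_\lambda$, where $\mu_\lambda$ is the law at time $h/2$ of the L\'evy process with triplet $p'+\lambda(p-p')$. Fourier inversion gives $\partial_\lambda k_\lambda=\frac h2(L^*q)*\mu_\lambda$. By Cauchy--Schwarz,
$$\int\frac{(\partial_\lambda k_\lambda)^2}{k_\lambda}\,dy\le\frac{h^2}4\int\frac{(L^*q)^2}q*\mu_\lambda\,dy=\frac h2\,\cI_{h/2}(p-p')\le\frac h2.$$
Hence $\|\sqrt{k_\lambda}-\sqrt{k_0}\|_2^2\le\lambda^2h/8$. Finally $H^2$ is subadditive over products.
\end{proof}

\noindent{\bf The estimator.} Set $d=\lceil3/\delta\rceil$ and $m_n=\lceil h^{-1/4}\rceil$, and choose an integer $k$ with $d\le k\le m_n$. Split $\{1,\dots,n\}$ into consecutive blocks $B$ with $k\le|B|<2k$. If $B$ starts at time $s=t_j$ with $j\ge m_n$, we estimate $\sigma_s^2$ from the past, by capping the squared increments at a threshold:
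$$\hat v_B=A\wedge\frac1{m_n}\sum_{i=j-m_n+1}^j\zeta_i,\qquad\zeta_i=\frac{(\Delta_iX)^2}h\wedge h^{-\delta/4}.$$
For the earlier blocks we set $\hat v_B=0$. Let $G_Bf=\frac12\hat v_Bf''$, so that $e^{-tG_B}$ multiplies $e^{iuy}$ by $e^{t\hat v_Bu^2/2}$.

For $S\subset B$ with $1\le|S|\le d$ put
$$\Delta_SX=\sum_{i\in S}\Delta_iX,\qquad\pi_S=(-1)^{|S|-1}\binom d{|S|}\Big/\binom{|B|-1}{|S|-1}.$$
Sums over $S$ always range over these sets. For $f\in\cT_0$ define
\begin{equation}\label{eq:est}
\hat L(f)=\sum_B\Big[|B|h\,G_Bf(0)+\sum_{S\subset B}\pi_S\,\big(e^{-|S|hG_B}f\big)(\Delta_SX)\Big].
\end{equation}
The sum $\sum_{j=1}^d(-1)^{j-1}\binom djj^l$ equals $1$ for $l=0$ and $0$ for $1\le l<d$. Therefore, for distinct $i,i'\in B$,
\begin{equation}\label{eq:weights}
\begin{gathered}
\sum_{S\ni i}\pi_S=1,\qquad\sum_{S\ni i}|\pi_S|\le2^d,\qquad\sum_{S\ni i,i'}\pi_S=-\frac1{|B|-1},\\
\sum_{S\subset B}\pi_S|S|=|B|,\qquad\sum_{S\subset B}\pi_S|S|^l=0\quad(2\le l\le d).
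\end{gathered}
\end{equation}

\begin{Lemma}\label{le:pilot}
Let $\kappa_B=|\hat v_B-\sigma_s^2|+h^\delta$, where $s$ is the starting time of $B$. Then $\kappa_B\le c$ and $\sum_B|B|h\,E\kappa_B^{d+1}\le ch^{3/4}$.
\end{Lemma}

\begin{proof}
The blocks starting before $m_nh$ have total length at most $ch^{3/4}$, so we consider the other ones. Let $E_{i-1}$ be the conditional expectation at time $t_{i-1}$. Set $b=h^{-\delta/4}$, $y_i=\Delta_iX^c/\sqrt h$ and $z_i=\Delta_i(X-X^c)/\sqrt h$.

Split the jumps at size $\sqrt h$ and use (\ref{eq:delta}). The compensated small jumps in $z_i$ have conditional variance at most $ch^{2\delta}$. A large jump occurs with conditional probability at most $ch^{2\delta}$. The remaining drift is at most $c\sqrt h\,(1+\nu(x^2>h)^{1/2})\le ch^\delta$. So $E_{i-1}(|z_i|\wedge1)\le ch^\delta$.

We also have $|\zeta_i-y_i^2|\le2b(|z_i|\wedge1)+y_i^4/b$. Hence $|E_{i-1}\zeta_i-E_{i-1}y_i^2|\le ch^{\delta/4}$. By Burkholder's inequality, the average of the $m_n$ terms $\zeta_i-E_{i-1}\zeta_i$ has $L^{d+1}$ norm at most $cb/\sqrt{m_n}\le ch^{\delta/4}$. Finally $E_{i-1}y_i^2-\sigma_s^2$ is bounded by $A$, and by 2) its second moment is at most $cm_nh$. Thus $E\kappa_B^{d+1}\le c(h^{(d+1)\delta/4}+m_nh)\le ch^{3/4}$.
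\end{proof}

\begin{Proposition}\label{pr:main}
There are $M$ and $n_0$, depending only on $A$ and $r$, such that for $n\ge n_0$, $f\in\cT_0$ and $X\in\cS$
$$E\Big|\hat L(f)-\int_0^1L_{p_t}f(0)\,dt\Big|\le c\sqrt k\,\Sigma,\qquad\text{where }\ \Sigma=\frac{\|f\|_{Mh}}{\sqrt h}.$$
\end{Proposition}

\begin{proof}
Fix a block $B$ starting at $s$ and a set $S\subset B$, and write $G=G_B$, $\kappa=\kappa_B$. Let
$$U=U_S=\bigcup_{i\in S}\,]t_{i-1},t_i],\qquad u_t=\int_0^tI_U(t')\,dt',\qquad Y_t=\int_0^tI_U\,dX,$$
and define the random operator
$$T_t\varphi=(e^{-u_tG}\varphi)(Y_t+\cdot).$$
All the functions below lie in the finite dimensional subspace of $\cT$ given by the frequencies of $f$ and the constants. The operators $T_t$, $L_p$, $D_x$ and $G$ commute, being diagonal on exponentials. For fixed $n$ and $f$ all coefficients are bounded, so the local martingales below are square integrable martingales.

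\medskip
1) {\it Propagation of the norm.} We claim that, for a constant $M_0$ and every $\mathcal F_s$-measurable $\varphi$,
\begin{equation}\label{eq:prop}
E\big(\|T_t\varphi\|_h^2\,\big|\,\mathcal F_s\big)\le c\,\|\varphi\|^2_{M_0h},\qquad t\ge s.
\end{equation}
Put $\varphi_t=T_t\varphi$. For fixed $\tau\in\,]0,1]$, It\^o's formula shows that $\|\varphi_t\|_\tau^2$ has no drift outside $U$, while on $U$ its drift is
$$2\langle\varphi_t,(L_{p_t}-G)\varphi_t\rangle_\tau+\sigma_t^2\|\varphi_t'\|_\tau^2+\int\|D_x\varphi_t\|_\tau^2\,g_t(x)\nu(dx).$$
By lemma \ref{le:op} ii) and (\ref{eq:cauchy}), this is at most $c_0(\partial_\tau\|\varphi_t\|_\tau^2+\|\varphi_t\|_\tau^2/\tau)$ for a constant $c_0$. Let the parameter decrease according to $\tau_t=h+c_0(d\,h-u_t)\ge h$. This cancels the term in $\partial_\tau$, so $e^{-c_0u_t/h}\|\varphi_t\|^2_{\tau_t}$ is a supermartingale. We obtain (\ref{eq:prop}) with $M_0=1+c_0d$, as soon as $M_0h\le1$. We set $M=M_0+d+1$.

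\medskip
2) {\it Decomposition of the error.} Let $\Gamma=L_{p_s}-G$ and
$$\Phi_t=\sum_{l=0}^d\frac{(|S|h-u_t)^l}{l!}\,\Gamma^lf.$$
For each $t$ this function is $\mathcal F_s$-measurable. It\^o's formula for $T_t\Phi_t(0)$ gives
$$\big(e^{-|S|hG}f\big)(\Delta_SX)=\sum_{l=1}^d\frac{(|S|h)^l}{l!}\Gamma^lf(0)+\int_U\big[L_{p_t-p_s}T_t\Phi_t(0)+\gamma_t^S\big]dt+N_1^S.$$
Here $\gamma_t^S=(|S|h-u_t)^d\,T_t\Gamma^{d+1}f(0)/d!$, and $N^S$ is a martingale. Its continuous part is $\int I_U\,T_t\Phi_t'(0)\,dX_t^c$, and its purely discontinuous part has predictable bracket
$$\int I_U\int\big(T_tD_x\Phi_t(0)\big)^2g_t(x)\nu(dx)\,dt.$$
After multiplication by $\pi_S$ and summation over $S\subset B$, the first sum becomes $|B|h\,\Gamma f(0)$, by (\ref{eq:weights}). Adding $|B|h\,Gf(0)$ gives $|B|h\,L_{p_s}f(0)$. Since $\sum_{S\ni i}\pi_S=1$, we arrive at
\begin{equation}\label{eq:decomp}
\hat L(f)-\int_0^1L_{p_t}f(0)\,dt=\sum_S\pi_S\Big[\int_{U_S}(\alpha_t^S+\gamma_t^S)\,dt+N_1^S\Big],
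\end{equation}
where $\alpha_t^S=L_{p_t-p_s}(T_t\Phi_t-f)(0)$.

\medskip
3) {\it Bounds.} Lemma \ref{le:op} i) and (\ref{eq:delta}) give $h\|\Gamma\varphi\|_\tau\le c\kappa\|\varphi\|_{\tau+h}$. By iteration,
\begin{equation}\label{eq:Phi}
\|\Phi_t-f\|_{(M_0+1)h}\le c\kappa\sqrt h\,\Sigma,\qquad h^d\|\Gamma^{d+1}f\|_{M_0h}\le c\kappa^{d+1}\frac\Sigma{\sqrt h}.
\end{equation}
By (\ref{eq:prop}), $E|\gamma_t^S|\le c\,E\kappa^{d+1}\,\Sigma/\sqrt h$. By lemma \ref{le:pilot} and (\ref{eq:weights}), these terms contribute at most $ch^{1/4}\Sigma$ to the $L^1$ norm of (\ref{eq:decomp}).

Next, (\ref{eq:prop}) and (\ref{eq:Phi}) give $E\|T_t\Phi_t-f\|_h^2\le ch\Sigma^2$. For $t\in U$, condition 2) gives
\begin{equation}\label{eq:reg}
E(\sigma_t^2-\sigma_s^2)^2\le2Akh,\qquad E|p_t-p_s|_h^2\le2k\,E|p_t-p_s|^2_{2kh}\le2k\,\phi(2kh).
\end{equation}
Lemma \ref{le:op} i) with $\tau=0$ and Cauchy--Schwarz now yield $E|\alpha_t^S|\le c\sqrt k\,\Sigma$.

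Finally, by (\ref{eq:prop}), (\ref{eq:cauchy}) and (\ref{eq:Phi}),
$$E\langle N^S\rangle_1\le c\int_UE\int\|D_x\Phi_t\|^2_{M_0h}\,\nu_0(dx)\,dt\le c|S|h\,\Sigma^2.$$
As $N^S$ moves only on $U_S$, we have $\sum_S\pi_SN_1^S=\sum_i\sum_{S\ni i}\pi_S\Delta_iN^S$. The terms with different $i$ are orthogonal, so
\begin{equation}\label{eq:mart}
E\Big(\sum_S\pi_SN_1^S\Big)^2\le2^d\sum_S|\pi_S|\,E\langle N^S\rangle_1.
\end{equation}
The right hand side is at most $c\Sigma^2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:rate}]
Take $k=d$ and $\hat\Theta=\hat L(f)+\theta(\bar p)-L_{\bar p}f(0)$. Since $p_t\in\cM$, proposition \ref{pr:main} gives
$$E|\hat\Theta-\Theta|\le\osc(f)+c\,\frac{\|f\|_{Mh}}{\sqrt{Mh}}.$$
The upper bound follows from lemma \ref{le:dual}.

For the lower bound let $p,p'$ be as in lemma \ref{le:two}, with $\eta=\theta(p)-\theta(p')\ge0$. The targets under $P_0$ and $P_1$ differ by $\eta/2$. Also $\int dP_0\wedge dP_1\ge1-H(P_0,P_1)\ge1/2$. The sum of the two risks of any estimator is thus at least $\eta/4$. So $R_n^L\ge\omega(h/2)/8$ for every $n\ge1$. Applying this with $\lfloor n/(2M)\rfloor$ observations, and using the monotonicity of $\omega$, gives the last assertion.
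\end{proof}

\noindent{\bf Remarks.}

i) If $\omega(2\tau)=O(\omega(\tau))$, as is the case for powers of $\tau$ with logarithmic factors, then $R_n\asymp R_n^L\asymp\omega(h)$. The constants in theorem \ref{th:rate} do not depend on $\cM$ and $\theta$, so both may vary with $n$.

ii) If $\cM$ is finite dimensional, $\omega(h)$ is at most the Cram\'er--Rao standard deviation for $\theta$ in the parametric L\'evy model at $\bar p$. Every such Fisher information calculation thus provides an attainable speed for semimartingales.

\subsection{Central limit theorems}

From now on $\theta(p)=v$, so that $\Theta=IV$, and
$$\cM=[-A,A]\times[0,A]\times\cG.$$
Here $\cG$ is any convex set of functions with values in $[0,A]$ which contains the constant $1$. It describes what is known about the jumps.

Let $\|f\|_\tau^\circ$ be the seminorm obtained by deleting from (\ref{eq:norm}) the single term $m=2$, $x_1=x_2=0$:
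\begin{equation}\label{eq:circ}
\|f\|_\tau^2=\tfrac12\tau^2f''(0)^2+(\|f\|_\tau^\circ)^2.
\end{equation}
By (\ref{eq:dual}), $\cI_\tau(0,v,0)\le v^2/(2\tau)$. Hence $\omega(\tau)\ge\sqrt{2\tau}$ for $\tau\le1/2$. Theorem \ref{th:rate} shows that the speed $\sqrt n$ is attainable if and only if $\omega(\tau)=O(\sqrt\tau)$. Efficiency has an equally exact description.

\begin{Theorem}\label{th:eff}
The following statements are equivalent.

a) $\omega(\tau)/\sqrt{2\tau}\to1$ as $\tau\to0$.

b) There are estimators such that $\sqrt n\,(\widehat{IV}-v_n)\stackrel d\to\mathcal N(0,2v^2)$ under every sequence of L\'evy processes with triplets $(a_n,v_n,g_n)\in\cM$ and $v_n\to v$.

c) There are estimators such that
$$\sup_{X\in\cS}E\Big|\widehat{IV}-\sum_{i=1}^n(\Delta_iX^c)^2\Big|=o(\sqrt h).$$
\end{Theorem}

\begin{proof}
That c) implies b) is the central limit theorem for squared Gaussian variables.

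\medskip
{\it b) implies a).} Suppose that a) fails. Then there are $\ep>0$ and, along a sequence $\tau\to0$, pairs $p,p'\in\cM$ with $\cI_\tau(p-p')\le1$ and $v-v'\ge(1+\ep)\sqrt{2\tau}$. Moving $p$ towards $p'$, and then shifting both variances, we may assume $v'=0$ and $v=(1+\ep)\sqrt{2\tau}$.

Take $n=\lfloor1/(2\tau)\rfloor$. Then $h\ge2\tau$ and $h\sim2\tau$, so lemma \ref{le:two} applies. Under $P_\lambda$ the Brownian variance is $(1+\lambda v)/2\to1/2$. By b), the statistic $(2\widehat{IV}-1)/\sqrt{2h}$ converges in law under $P_\lambda$ to $\mathcal N(\lambda(1+\ep)/\sqrt2,1)$. The Hellinger distance does not increase under measurable maps, and it is lower semicontinuous under weak convergence. Therefore
$$2\big(1-e^{-\lambda^2(1+\ep)^2/16}\big)\le\lambda^2/8,$$
which is false for small $\lambda>0$.

\medskip
{\it a) implies c).} Let $\tau=Mh$. By lemma \ref{le:dual} there is $f=f_n\in\cT_0$ with
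$$\osc(f)+\|f\|_\tau/\sqrt\tau\le\sqrt{2\tau}\,(1+o(1)).$$
Varying $v$ alone shows that $|1-f''(0)/2|\le\osc(f)$, so $f''(0)\to2$. Then (\ref{eq:circ}) forces
$$\osc(f)=o(\sqrt h),\qquad\|f\|_{Mh}^\circ=o(h),\qquad\Sigma=O(\sqrt h).$$
The identity (\ref{eq:binom}) holds term by term, so it remains true when the coefficient $f''(0)$ is deleted from both sides. With all norms taken at $M_0h$, it gives
\begin{equation}\label{eq:small}
\begin{gathered}
f'(0)^2+\int\|D_xf\|^2\nu(dx)=o(h),\qquad\|f'''\|^2=o(1/h),\\
\|f''-2\|^2+\int\|D_xf'\|^2\nu(dx)=o(1).
\end{gathered}
\end{equation}

We set $\widehat{IV}=\hat L(f)+1-L_{\bar p}f(0)$. Then $\widehat{IV}-IV$ differs from (\ref{eq:decomp}) by at most $\osc(f)$, so we examine the three terms of (\ref{eq:decomp}) again. Below, the $o(\cdot)$ terms are uniform in $X\in\cS$ and in $k\le m_n$. By lemma \ref{le:pilot} and Jensen's inequality, $\sum_B|B|h\,E\kappa_B^2=o(1)$.

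The terms $\gamma_t^S$ contribute $O(h^{1/4}\Sigma)=o(\sqrt h)$.

By (\ref{eq:reg}), the drift and jump parts of $\alpha_t^S$ have $L^1$ norm at most $c\sqrt{k\,\phi(2m_nh)}\,\Sigma$. The remaining part is
$$\tfrac12(\sigma_t^2-\sigma_s^2)\big[T_t(\Phi_t''-2)(0)+2-f''(0)\big].$$
By (\ref{eq:prop}), (\ref{eq:cauchy}), (\ref{eq:Phi}) and (\ref{eq:small}), the bracket has second moment at most $o(1)+cE\kappa^2$. So the terms $\alpha_t^S$ contribute $\sqrt k\,o(\sqrt h)$.

By the same bounds, the purely discontinuous part of $N^S$ has variance at most $h^2(o(1)+cE\kappa^2)$. Also $E\big(T_t(\Phi_t-f)'(0)\big)^2\le chE\kappa^2$. It remains to compare $T_tf'(0)$ with $2Y_t^c$, where $Y^c=\int I_U\,dX^c$. By It\^o's formula,
$$T_tf'(0)-2Y_t^c=f'(0)+\int_0^tI_U\,(L_{p_{t'}}-G)T_{t'}f'(0)\,dt'+\int_0^tI_U\,T_{t'}(f''-2)(0)\,dX^c_{t'}+\tilde N_t,$$
where the martingale $\tilde N$ has bracket $\int I_U\int(T_tD_xf'(0))^2g_t(x)\nu(dx)dt$. By (\ref{eq:prop}) and (\ref{eq:small}), the first, third and fourth terms have second moments $o(h)$. By lemma \ref{le:op} i) and (\ref{eq:delta}), the integrand of the second term is at most
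$$c\,|T_{t'}f'''(0)|+ch^{\delta-1}\|T_{t'}f'\|_h$$
in absolute value. This has $L^2$ norm $o(h^{-1/2})$, because $\|f'\|_{M_0h}=O(\sqrt h)$. Hence $E(T_tf'(0)-2Y_t^c)^2=o(h)$.

Now apply (\ref{eq:mart}) to the martingales $N^S-2\int Y^cdY^c$. Up to $o(\sqrt h)$ in $L^2$, the sum $\sum_S\pi_SN_1^S$ equals
$$\sum_S\pi_S\Big[(\Delta_SX^c)^2-\int_{U_S}\sigma_t^2dt\Big]=\sum_i(\Delta_iX^c)^2-IV-\sum_B\frac2{|B|-1}\sum_{\substack{i,i'\in B\\ i'<i}}\Delta_{i'}X^c\,\Delta_iX^c,$$
where we used (\ref{eq:weights}). The last term is a sum of martingale differences in $i$, with variance at most $ch/k$. We conclude that
$$\sup_{X\in\cS}E\Big|\widehat{IV}-\sum_i(\Delta_iX^c)^2\Big|\le\sqrt k\,o(\sqrt h)+c\sqrt{h/k}.$$
Letting $k\to\infty$ slowly enough proves c).
\end{proof}

\begin{Corollary}\label{co:clt}
Assume a) and let $\widehat{IQ}=\sum_B|B|h\,\hat v_B^2$. For every $X\in\cS$ with $IV>0$ a.s., the estimator just constructed satisfies
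$$\frac{\widehat{IV}-IV}{\sqrt{2h\,\widehat{IQ}}}\stackrel d\to\mathcal N(0,1).$$
\end{Corollary}

\begin{proof}
When $\int_0^1\sigma_t^4dt<\infty$, the variable $h^{-1/2}(\sum_i(\Delta_iX^c)^2-IV)$ converges stably in law to a centred mixed normal variable with conditional variance $2\int_0^1\sigma_t^4dt$ (Jacod and Protter, 1998, theorem 5.5). By lemma \ref{le:pilot} and condition 2), $\widehat{IQ}\to\int_0^1\sigma_t^4dt$ in $L^1$. The claim follows from c).
\end{proof}

\section{Two models with infinite activity jumps}

Formula (\ref{eq:dual}) reduces both questions to deterministic analysis. We use the following smooth substitutes for the truncated square. Given $N\ge4$, a suitable combination of the functions $1-\cos jy$ gives an even $F\in\cT_0$ with $F(y)=y^2+O(|y|^N)$ at zero. Put
$$f_\ep(y)=\ep^2F(y/\ep),\qquad\Lambda(\ep)=\int\Big(\frac{x^2}{\ep^2}\wedge1\Big)\nu(dx).$$
In this section constants may also depend on $F$, $N$ and the model. For nonzero $x_1,\dots,x_m$,
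$$|D_{x_1}\cdots D_{x_m}f_\ep^{(j)}(0)|\le c^{1+m+j}\ep^{2-j}\prod_{i=1}^m\Big(\frac{|x_i|}\ep\wedge1\Big).$$
Only the terms with $m\ge1$ or $j\ge N$ enter $\|f_\ep\|_\tau^\circ$. Summing them, we get for $\tau\le\ep^2\le1$
\begin{equation}\label{eq:test}
(\|f_\ep\|_\tau^\circ)^2\le c\,\ep^4\big[(\tau/\ep^2)^N+\tau\Lambda(\ep)\big].
\end{equation}

We first suppose that nothing is known about the jumps except an upper bound. Write $s^2(\ep)=\int_{|x|\le\ep}x^2\nu(dx)$.

\begin{Corollary}\label{co:free}
Let $\cG$ consist of all Borel functions with values in $[0,A]$. Then the statements of theorem \ref{th:eff} hold if and only if $s^2(\ep)=o(\ep)$ as $\ep\to0$.
\end{Corollary}

\begin{proof}
If $s^2(\ep)=o(\ep)$, then $\Lambda(\ep)=\int_\ep^\infty2s^2(y)y^{-3}dy=o(1/\ep)$. Take $N=4$ and $\ep=b\sqrt\tau$ with $b\ge1$ fixed. Then $\osc(f_\ep)\le c\ep^2\Lambda(\ep)=o(\sqrt\tau)$. By (\ref{eq:dual}), (\ref{eq:circ}) and (\ref{eq:test}), $\limsup\omega(\tau)/\sqrt\tau\le\sqrt2+cb^{-2}$. Now let $b\to\infty$.

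Conversely, suppose that $s^2(\ep)\ge b\ep$ along a sequence $\ep\to0$, with $0<b\le1$. Set $\tau=\ep^2$ and $\lambda=b\ep/s^2(\ep)$. The direction $p=(0,b\ep,-\lambda I_{\{|x|\le\ep\}})$ exchanges small jumps for a Brownian part of the same variance. By Taylor's series and Cauchy--Schwarz,
$$|L_pf(0)|\le\lambda\|f\|_\tau\int_{|x|\le\ep}\Big(\sum_{m\ge3}\frac{(x^2/\tau)^m}{m!}\Big)^{1/2}\nu(dx)\le\frac{b\ep}{2\tau}\|f\|_\tau.$$
So $\cI_\tau(p)^{1/2}\le b/2$. Adding $(0,(1-b/2)\sqrt{2\tau},0)$ to $p$ gives, for small $\tau$, an element of $\cM-\cM$ with information at most 1. Hence $\omega(\tau)/\sqrt\tau\ge\sqrt2+b(1-1/\sqrt2)$, and a) fails.
\end{proof}

This locates the exact boundary at index 1. The condition holds for every $\nu$ of finite variation. It also holds for some $\nu$ of infinite variation, such as those with density $x^{-2}/\log(1/|x|)$ near zero. It fails for Cauchy jumps. For L\'evy processes, related sufficient conditions are given by A\"it-Sahalia and Jacod (2007).

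\medskip
We next take $\nu(dx)=|x|^{-1-\beta}I_{\{|x|\le1\}}dx$ with $1<\beta<2$, and $A$ large enough. Let $\rho=\beta/2$ and let $K$ be a compact subset of $\{z\in\mathbb C:\rho\le\re z\le\beta\}$, symmetric about the real axis. Let $\cG$ consist of the functions
$$g(\pm x)=1+\re\int_Kx^{\beta-z}\mu_\pm(dz),\qquad0<x\le1,$$
where $\mu_+$ and $\mu_-$ are complex measures of total variation at most 1. For example, $K=\beta+i[-R,R]$ describes a stable density modulated by an unknown function of $\log|x|$ with frequencies at most $R$.

Let $Z$ be a planar Brownian motion started at $2$, let $\xi$ be its hitting time of $K\cup\{\re z\le\rho\}$, and put
$$\beta^*=E(\re Z_\xi)\in[\beta/2,\beta].$$

\begin{Corollary}\label{co:K}
In this model $R_n=n^{-\min\{1/2,\,1-\beta^*/2\}+o(1)}$. The statements of theorem \ref{th:eff} hold if $\beta^*<1$ and fail if $\beta^*>1$.
\end{Corollary}

\begin{proof}
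By theorems \ref{th:rate} and \ref{th:eff}, and since $\omega(\tau)\ge\sqrt{2\tau}$, it suffices to show that
\begin{equation}\label{eq:K}
\tau^{1-\beta^*/2+o(1)}\le\omega(\tau)\le\sqrt{2\tau}+\tau^{1-\beta^*/2+o(1)}.
\end{equation}

{\it Upper bound.} Fix $b>0$ and $\varpi\in\,]0,1/2[$, and choose $N$ with $N(1-2\varpi)\ge1$. Let $\mathcal K$ be the union of the closed unit disc and $e^{b(K-\rho)}$, and let $w_0=e^{b(2-\rho)}$. Let $\mathfrak g$ be the Green function, with pole at infinity, of the unbounded component of the complement of $\mathcal K$. The Bernstein--Walsh inequality is asymptotically sharp (Ransford, 1995, theorems 5.5.2 and 5.5.7): there are polynomials $P(w)=\sum_{l=0}^mP_lw^l$ with
$$P(w_0)=1,\qquad\sup_{\mathcal K}|P|\le e^{-m\mathfrak g(w_0)+o(m)}.$$
By the symmetry of $\mathcal K$ we may take real coefficients.

The function $\log|w|-\mathfrak g(w)$ is bounded and harmonic, with boundary values $\log|w|$ outside a polar set. By conformal invariance of Brownian motion, $\mathfrak g(w_0)=b(2-\beta_b^*)$, where $\beta_b^*$ is defined like $\beta^*$ with $K+2\pi i\mathbb Z/b$ in place of $K$. The path of $Z$ up to $\xi$ is a.s.\ bounded, so $\beta_b^*\to\beta^*$ as $b\to0$.

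Take $m=\lfloor\varpi b^{-1}\log(1/\tau)\rfloor$, $\ep_l=e^{-bl}$ and
$$f=\sum_{l=0}^mP_l\,\ep_l^{\rho-2}f_{\ep_l}.$$
Then $f''(0)=2P(w_0)=2$. Since $\Lambda(\ep)\le c\ep^{-\beta}$ and $(\tau/\ep_l^2)^N\le\tau$, (\ref{eq:test}) gives $\|f\|_\tau^\circ\le c\sqrt\tau\sum_l|P_l|$. Uniformly for $z\in K$,
$$\int_0^1f_\ep(x)x^{-1-z}dx=\ep^{2-z}\int_0^\infty F(y)y^{-1-z}dy+O(\ep^2),$$
and $\sum_lP_l\ep_l^{\rho-z}=P(e^{b(z-\rho)})$. Hence $\osc(f)\le c\sup_{\mathcal K}|P|+c\sum_l|P_l|$. Cauchy's estimate gives $|P_l|\le\sup_{\mathcal K}|P|$. Therefore $\omega(\tau)\le\sqrt{2\tau}+\tau^{\varpi(2-\beta_b^*)+o(1)}$. Now let $b\to0$ and $\varpi\to1/2$.

\medskip
{\it Lower bound.} Write $\omega=\omega(\tau)$ and choose $f\in\cT_0$ with $\osc(f)+\|f\|_\tau/\sqrt\tau\le2\omega$. We have just seen that $\omega\to0$, so $f''(0)\to2$. For $\re z<2$ let
$$V(z)=\int_0^1\big(f(x)+f(-x)\big)x^{-1-z}dx.$$
Taking for $\mu_+=\mu_-$ a point mass of modulus one shows that $|V|\le2\omega$ on $K$. The function $V$ has the meromorphic continuation
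$$V(z)=\int_{\sqrt\tau}^1\big(f(x)+f(-x)\big)x^{-1-z}dx+\sum_{j\ge1}\frac{2f^{(2j)}(0)}{(2j)!}\,\frac{\tau^{j-z/2}}{2j-z}.$$
By (\ref{eq:norm}), $\int f^2d\nu\le4\omega^2$ and $\tau^j|f^{(2j)}(0)|\le2\omega\sqrt{\tau(2j)!}$. Fix an integer $N\ge1$. On the lines $\re z=\rho$ and $\re z=2N+1$, these bounds and Cauchy--Schwarz give
$$|V(z)|\le c\,\omega\log(1/\tau)\,\tau^{(\rho-\re z)/2}.$$
The function $\tilde V(z)=V(z)\prod_{j=1}^N\frac{2j-z}{2j+z}$ is holomorphic and bounded between these lines, and $|\tilde V|\le|V|$ there. Its value at $2$ is a fixed nonzero multiple of $f''(0)$.

Let $\eta_N$ be the probability that $Z$ reaches the right line before $\xi$. Since $\log|\tilde V|$ is subharmonic and bounded above,
$$-c\le\log|\tilde V(2)|\le\log\big(c\,\omega\log(1/\tau)\big)+\tfrac12(2N+1-\rho)\,\eta_N\log(1/\tau).$$
Optional stopping for $\re Z$ gives $(2N+1-\rho)\eta_N\to2-\beta^*$ as $N\to\infty$. This proves (\ref{eq:K}).
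\end{proof}

\noindent{\bf Remark.} For $K=\beta+i[-R,R]$ we have $\beta^*\to\beta/2$ as $R\to0$, because $Z$ does not hit points, and $\beta^*\to\beta$ as $R\to\infty$. So for every $\beta<2$ a slow enough modulation leaves efficiency intact, although it is infinite dimensional, asymmetric and random. As faster modulations are admitted, the optimal exponent falls to that of Jacod and Reiss (2014).

\section{Conclusions}

For a convex dominated model, the precision with which an integrated affine functional of the characteristics can be estimated is determined by the Fisher information of one L\'evy process. The estimator (\ref{eq:est}) attains it, up to constant factors in the risk and in the sample size, with a test function given by the convex problem (\ref{eq:dual}). For the integrated volatility, efficient estimation is possible exactly when $\omega(\tau)\sim\sqrt{2\tau}$. It is then possible under stochastic volatility, leverage and random jump intensities, with a feasible central limit theorem.

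The results require equally spaced observations without noise, domination by one L\'evy measure, and the time regularity 2). For a model which is not convex, such as a single stable law of unknown index, they give upper bounds through its convex hull, and these need not be sharp. We have not optimized the constants or studied the behaviour of the estimator in finite samples.

\bigskip
{\small
\centerline{\bf References}
\medskip
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

{\sc A\"it-Sahalia}, Y., {\sc Jacod}, J. (2007). Volatility estimators for discretely sampled L\'evy processes. {\it Annals of Statistics} 35, 355--392.

{\sc A\"it-Sahalia}, Y., {\sc Jacod}, J. (2008). Fisher's information for discretely sampled L\'evy processes. {\it Econometrica} 76, 727--761.

{\sc Boniece}, B.C., {\sc Figueroa-L\'opez}, J.E., {\sc Han}, Y. (2024). Efficient integrated volatility estimation in the presence of infinite variation jumps via debiased truncated realized variations. {\it Stochastic Processes and their Applications}; arXiv:2209.10128.

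{\sc Bull}, A.D. (2016). Near-optimal estimation of jump activity in semimartingales. {\it Annals of Statistics} 44, 58--86.

{\sc Cont}, R., {\sc Mancini}, C. (2011). Nonparametric tests for pathwise properties of semimartingales. {\it Bernoulli} 17, 781--813.

{\sc Donoho}, D.L. (1994). Statistical estimation and optimal recovery. {\it Annals of Statistics} 22, 238--270.

{\sc Donoho}, D.L., {\sc Liu}, R.C. (1991). Geometrizing rates of convergence, II. {\it Annals of Statistics} 19, 633--667.

{\sc Houdr\'e}, C., {\sc P\'erez-Abreu}, V. (1995). Covariance identities and inequalities for functionals on Wiener and Poisson spaces. {\it Annals of Probability} 23, 400--419.

{\sc Jacod}, J. (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. {\it Stochastic Processes and their Applications} 118, 517--559.

{\sc Jacod}, J., {\sc Protter}, P. (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. {\it Annals of Probability} 26, 267--307.

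{\sc Jacod}, J., {\sc Reiss}, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. {\it Annals of Statistics} 42, 1131--1144.

{\sc Jacod}, J., {\sc Todorov}, V. (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. {\it Annals of Statistics} 42, 1029--1069.

{\sc Liu}, Y. (2026). Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542.

{\sc Mancini}, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. {\it Scandinavian Journal of Statistics} 36, 270--296; preprint arXiv:math/0607378 (2006).

{\sc Mies}, F. (2020). Rate-optimal estimation of the Blumenthal--Getoor index of a L\'evy process. {\it Electronic Journal of Statistics} 14, 4165--4206.

{\sc Ransford}, T. (1995). {\it Potential theory in the complex plane}. Cambridge University Press.

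{\sc Stanton}, R. (1997). A nonparametric model of term structure dynamics and the market price of interest rate risk. {\it Journal of Finance} 52, 1973--2002.
}

\end{document}
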